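\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}

\begin{document}

\title[Existence of general skew Brownian motions]
{A short proof of Li's existence theorem\\ for general skew Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~Li characterized the measures $\mu$, not necessarily locally finite, for
which there is a general skew Brownian motion related to the equation
$dX_t=dW_t+\int\mu(dz)\,dL^z_t(X)$. We give a short and elementary proof of
the full theorem. The density of the process has to be assembled from pieces
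defined on countably many intervals. We give each bounded interval $I$ the
mass $|I|^2$. By the Cauchy--Schwarz inequality, only finitely many pieces
then have to be joined at a time. The behaviour at the junctions needs no
computation, because it follows from the necessity half of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Consider the equation
\begin{equation}\label{sde}
X_t=x+W_t+\int_\R L^z_t(X)\,\mu(dz),
\end{equation}
where $W$ is a Brownian motion and
\[
L^z_t(X)=\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon}
\int_0^t 1_{\{|X_\theta-z|<\varepsilon\}}\,d\langle X\rangle_\theta
\]
is the symmetric local time. Throughout, $\mu=\mu^+-\mu^-$ is the formal
difference of two mutually singular positive Borel measures, and
$|\mu|=\mu^++\mu^-$ satisfies $|\mu|(\{z\})\le1$ for all $z$. No other
finiteness is assumed.

\subsection*{Known results}
Harrison and Shepp \cite{HS} treated a single atom, which gives skew Brownian
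motion. Le~Gall \cite{LG} treated finite measures with atoms in $(-1,1)$, and
Bass and Chen \cite{BC} allowed atoms $\pm1$. Infinite families of atoms were
studied in \cite{Ra,ORT}. Blei and Engelbert \cite{BE} studied drifts that
are not locally finite, starting from a density instead of a measure.

The main theorem of Li \cite[Theorem~6.4]{Li} determines exactly which $\mu$
arise from a conservative distorted Brownian motion. It is
Theorem~\ref{main} below. Li's proof is the only one I know of.

\subsection*{What is new}
The theorem is Li's, and the contribution here is a simpler proof. As in
\cite{Li}, the density must be a multiple of Le~Gall's function on each
component of the open set $G$ where $|\mu|$ is locally finite. The proof
differs from Li's in three ways.

\begin{enumerate}
\item \emph{Necessity.} We work on the set $P$ where the density is positive
on both sides. If $|\mu|$ is finite near an endpoint of a component of $P$,
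from inside, then that endpoint carries a unit atom. This one observation
locates the unit atoms and proves $P=G$. It replaces the analysis in
\cite[Lemma~6.6]{Li}.

\item \emph{Construction.} Li glues possibly infinite clusters of components,
identifies the result by the representation and core theorems of \cite{LY},
sums infinitely many variation measures, and chooses the multiples
recursively to prevent explosion \cite[\S6.3.2]{Li}. The single
normalization \eqref{choice} makes all these steps unnecessary.

\item \emph{Verification.} Instead of checking the drift at endpoints case by
case, we apply the necessity half to the density just constructed.
\end{enumerate}

Beyond the definitions, the proof uses only the chain rule for functions of
bounded variation and the basic properties of a Markovian resolvent. It uses
no result of \cite{Li} or \cite{LY}. Section~\ref{tools} proves the two
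classical facts we need, and Section~\ref{proofsec} proves the theorem. For
completeness, Section~\ref{link} shows directly that the processes in the
theorem solve \eqref{sde}. Li's longer construction also describes
\emph{all} admissible multiples \cite[Corollary~6.13]{Li}. That description
is not part of the theorem and is not reproved here.

\section{Definitions and statement}

We use the conventions $1/0=\infty$ and $0\cdot\infty=0$.

\subsection*{Densities}
A \emph{density} is a locally integrable function $\rho:\R\to[0,\infty)$ such
that $m=\rho\,dx$ has full support and $\rho=0$ a.e.\ outside the open set
\[
R=\{z:\ 1/\rho\text{ is integrable near }z\}.
\]
For such $\rho$ the form $\cE(f,g)=\frac12\int f'g'\,dm$ on $C_c^\infty(\R)$
is closable in $L^2(m)$, by Hamza's theorem \cite[Theorem~3.1.6]{FOT}. The
diffusion associated with its closure $(\cE,\cF)$ is the \emph{distorted
Brownian motion} of $\rho$. We call $\rho$ \emph{conservative} if this
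diffusion is, that is, if its semigroup preserves the constant $1$.

An \emph{effective interval} is a component of $R$ together with those of its
finite endpoints up to which $1/\rho$ is integrable. Effective intervals are
disjoint, and for real $x<y$,
\begin{equation}\label{eff}
[x,y]\text{ lies in an effective interval}
\iff \int_x^y\frac{dz}{\rho(z)}<\infty .
\end{equation}

We call $\rho$ a \emph{BV density} if on each effective interval $J$ it has a
version of bounded variation on all compact subintervals of $J$. For
$z\in J$, let $\rho_+(z)$ and $\rho_-(z)$ be the right and left limits of
this version. A limit from outside $J$ is defined to be $0$, and $\rho_\pm=0$
off the effective intervals. Thus $\rho=\rho_+$ a.e. Let $\nu$ be carried by
the effective intervals and given on each of them by
$\nu([x,y])=\rho_+(y)-\rho_-(x)$ for $x\le y$. Put
\begin{equation}\label{murho}
\mu_\rho(dz)=\frac{\nu(dz)}{\rho_+(z)+\rho_-(z)},
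\end{equation}
where the positive and negative parts of $\nu$ are divided separately. The
set where the denominator vanishes is $|\nu|$-null, by
Lemma~\ref{chain}(a) below, and so it is $|\mu_\rho|$-null.

\begin{definition}
A \emph{general skew Brownian motion related to \eqref{sde}} is the distorted
Brownian motion of a conservative BV density $\rho$ with $\mu_\rho=\mu$.
\end{definition}

This is Li's definition written out; see Remark~2.2 and Definitions~3.4, 5.1
and~6.1 of \cite{Li}.

\subsection*{Objects attached to $\mu$}
Write $\mu_z=\mu(\{z\})$ and
\[
\Xi^\pm=\{z:\mu_z=\pm1\},\qquad \Xi=\Xi^+\cup\Xi^-,\qquad
G=\{z:|\mu|\text{ is finite near }z\}.
\]
Let $I=(a,b)\subset G\setminus\Xi$ be an interval, possibly unbounded, and
fix a base point $e\in I$. With $\mu^c$ the nonatomic part of $\mu|_I$, put
\[
\lambda=2\mu^c+\sum_{z\in I}\log\frac{1+\mu_z}{1-\mu_z}\;\delta_z .
\]
If $A\subset I$ and $|\mu|(A)<\infty$, then $|\lambda|(A)<\infty$. Indeed,
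$|\log\frac{1+t}{1-t}|\le3|t|$ for $|t|\le\frac12$, and $A$ contains only
finitely many larger atoms. So we can define Le~Gall's function on $I$ by
\[
\varrho(z)=\exp\lambda((e,z])\quad(z\ge e),\qquad
\varrho(z)=\exp\bigl(-\lambda((z,e])\bigr)\quad(z<e).
\]
This is the function written as a product in \cite{Li}. It is
right-continuous, locally of bounded variation and locally bounded away from
$0$. Moreover
\begin{equation}\label{lower}
|\mu|((a,e))<\infty\quad\Longrightarrow\quad\inf_{(a,e)}\varrho>0,
\end{equation}
and likewise on $(e,b)$.

\begin{theorem}[Li]\label{main}
A general skew Brownian motion related to \eqref{sde} exists if and only if
the following conditions hold, where $(a,b)$ ranges over the components of
$G$ and $e$ is the base point of $(a,b)$.
\begin{itemize}
\item[(C1)] $\Xi^+=\{a>-\infty:|\mu|((a,e))<\infty\}$ and
$\Xi^-=\{b<\infty:|\mu|((e,b))<\infty\}$.
\item[(C2)] $|\mu|(G^c\setminus\Xi)=0$.
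\item[(C3)] If $a>-\infty$, then $\int_a^e\varrho<\infty$. If $b<\infty$,
then $\int_e^b\varrho<\infty$.
\item[(C4)] If $a>-\infty$ and $\int_a^e1/\varrho<\infty$, then $\varrho$
extends to a function of bounded variation on $[a,e]$. The same holds on
$[e,b]$ if $b<\infty$ and $\int_e^b1/\varrho<\infty$.
\item[(C5)] Whenever $L>0$ and $(L,\infty)\subset G$, respectively
$(-\infty,-L)\subset G$,
\[
\int_L^\infty\frac{dx}{\varrho(x)}\int_L^x\varrho(y)\,dy=\infty,
\quad\text{respectively}\quad
\int_{-\infty}^{-L}\frac{dx}{\varrho(x)}\int_x^{-L}\varrho(y)\,dy=\infty .
\]
\end{itemize}
In that case $G^c$ is nowhere dense.
\end{theorem}

Condition (C1) gives $G\cap\Xi=\emptyset$, so $\varrho$ is defined on every
component of $G$. None of the conditions depends on the base points.

\section{Two classical facts}\label{tools}

Let $h$ be right-continuous and locally of bounded variation on an open
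interval. Write $h_-$ for its left limit and $d^ch$ for the nonatomic part of
$dh$. For $\phi\in C^1(\R)$, the chain rule \cite[Chapter~0, \S4]{RY} states
that
\begin{equation}\label{cr}
d\,\phi(h)=\phi'(h)\,d^ch+\sum_z\bigl[\phi(h(z))-\phi(h_-(z))\bigr]\delta_z .
\end{equation}
Part (b) of the next lemma goes back to \cite[Lemma~2.1]{LG}.

\begin{lemma}\label{chain}
\textup{(a)} The set $\{h=h_-=0\}$ is $|dh|$-null.

\textup{(b)} On an open interval $I\subset G\setminus\Xi$, the function
$f=\exp h$ satisfies $df/(f+f_-)=\mu$ if and only if it is a constant
multiple of $\varrho$.
\end{lemma}

\begin{proof}
(a) The set contains no atom of $dh$. Take $\phi(t)=n^{-1}\arctan(nt)$ in
\eqref{cr} and let $n\to\infty$. Then $\phi\to0$, $0\le\phi'\le1$ and
$\phi'\to1_{\{0\}}$. Dominated convergence gives
$\int_{(x,y]}1_{\{h=0\}}\,d^ch=0$ for all $x<y$. Hence $1_{\{h=0\}}\,d^ch$ is
the zero measure.

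(b) By \eqref{cr},
\[
\frac{df}{f+f_-}=\frac12\,d^ch+\sum_z\tanh\frac{h(z)-h_-(z)}2\;\delta_z .
\]
This equals $\mu$ exactly when $dh=\lambda$.
\end{proof}

The second fact is Feller's test for explosion \cite{Fe}. We include a proof
because $1/\rho$ need not be locally integrable.

\begin{lemma}\label{feller}
A density $\rho$ is conservative if and only if, for every $L>0$,
\begin{equation}\label{ft}
\int_L^\infty\frac{dx}{\rho(x)}\int_L^x\rho(y)\,dy
=\int_{-\infty}^{-L}\frac{dx}{\rho(x)}\int_x^{-L}\rho(y)\,dy=\infty .
\end{equation}
\end{lemma}

\begin{proof}
Put $w(x)=\int_x^\infty1/\rho\in(0,\infty]$. By Tonelli's theorem the first
integral in \eqref{ft} is $\int_L^\infty w\,dm$.

Let $0\le f\in L^1(m)\cap L^2(m)$, and let $u\in\cF$ be its image under the
$1$-resolvent. Then $0\le u\in L^1(m)$ and
$\cE(u,\varphi)=\int(f-u)\varphi\,dm$ for $\varphi\in C_c^\infty(\R)$. By
symmetry of the resolvent, $\rho$ is conservative exactly when
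$\int(f-u)\,dm=0$ for all such $f$.

Choose $u_n\in C_c^\infty(\R)$ converging to $u$ in the form norm. Let $v$ be
the limit of $u_n'$ in $L^2(m)$, and put $j=-\rho v\in L^1_{\rm loc}(\R)$.
The equation for $u$ says that $j'=2(f-u)\rho\in L^1(\R)$ in the sense of
distributions. So $j$ has an absolutely continuous version with finite limits
at $\pm\infty$, and
\begin{equation}\label{flux}
2\int(f-u)\,dm=j(\infty)-j(-\infty).
\end{equation}

If $w\equiv\infty$, then $j(\infty)=0$, because
$\int j^2/\rho=\int v^2\,dm<\infty$. Otherwise $w(L)<\infty$ for some $L$.
Then $\rho>0$ a.e.\ on $(L,\infty)$, and $u_n'\to v$ in $L^1((L,\infty),dx)$
by Cauchy--Schwarz. Passing to the limit in $u_n(x)=-\int_x^\infty u_n'$
gives a version of $u$ on $(L,\infty)$ with
\begin{equation}\label{asym}
u(x)=\int_x^\infty\frac j\rho=\bigl(j(\infty)+o(1)\bigr)\,w(x)
\qquad(x\to\infty).
\end{equation}
Recall that $0\le u\in L^1(m)$. In both cases, therefore, $j(\infty)\ge0$,
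with equality unless $w$ is $m$-integrable near $\infty$. The mirror
statement holds for $-j(-\infty)$. By \eqref{flux}, condition \eqref{ft}
implies conservativeness.

Conversely, suppose that, say, $\int_L^\infty w\,dm<\infty$. Increase $L$ so
that $w(L)<\infty$, and take $f=w1_{(L,\infty)}$. If $j(\infty)=0$, then
$u=o(f)$ by \eqref{asym}, so $j'>0$ a.e.\ near $\infty$. Then $j<0$ near
$\infty$, and \eqref{asym} gives $u<0$ there, which is impossible. Hence
$j(\infty)>0\ge j(-\infty)$, and $\rho$ is not conservative.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsec}

\subsection*{Necessity}

\begin{proposition}\label{nec}
Let $\rho$ be a BV density, $\mu=\mu_\rho$ and $P=\{\rho_+>0,\ \rho_->0\}$.
Then $G=P\subset R$, the function $\rho_+$ is a positive multiple of
$\varrho$ on each component of $G$, and \textup{(C1)--(C4)} hold.
\end{proposition}

\begin{proof}
The definition of $\rho_\pm$ gives $P\subset R$. Since
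$\nu(\{z\})=\rho_+(z)-\rho_-(z)$, formula \eqref{murho} gives
\begin{equation}\label{atoms}
\Xi^+=\{\rho_-=0<\rho_+\},\qquad \Xi^-=\{\rho_+=0<\rho_-\},\qquad
|\mu|(P^c\setminus\Xi)=0 .
\end{equation}
If $\rho_+(z)>0$, then on some interval $(z,z+\varepsilon)$ both $\rho_+$ and
$\rho_-$ exceed $\rho_+(z)/2$, and $|\nu|$ is finite. Thus, for small
$\varepsilon$,
\begin{equation}\label{side}
\rho_+(z)>0\quad\Longrightarrow\quad
(z,z+\varepsilon)\subset P\ \text{ and }\ |\mu|((z,z+\varepsilon))<\infty .
\end{equation}
The same holds on the left. So $P$ is open and $P\subset G\setminus\Xi$.
Also $P$ is dense, since every open interval contains a point with
$\rho_+>0$. On each component of $P$ the function $\log\rho_+$ is locally of
bounded variation, so $\rho_+$ is a positive multiple of $\varrho$ by
Lemma~\ref{chain}(b).

\emph{Condition \textup{(C1)} holds for the components $(a,b)$ of $P$.}
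By \eqref{atoms} and \eqref{side}, every point of $\Xi^+$ is a left endpoint
$a$ with $|\mu|((a,e))<\infty$. Conversely, let $a>-\infty$ and
$|\mu|((a,e))<\infty$. By \eqref{lower}, $\rho_+$ is bounded away from $0$ on
$(a,e)$. Hence $[a,e]$ lies in an effective interval and $\rho_+(a)>0$. As
$a\notin P$, we get $a\in\Xi^+$. Right endpoints are symmetric.

\emph{We have $G=P$.} Suppose $z\in G\setminus P$, and choose $\varepsilon>0$
with $|\mu|((z,z+\varepsilon))<1$. Since $P$ is dense and $z\notin P$, some
component $(a,b)$ of $P$ has $z\le a<z+\varepsilon$. The measure $|\mu|$ is
finite just to the right of $a$, so $\mu_a=1$ by the previous paragraph. The
choice of $\varepsilon$ forces $a=z$. Thus $\mu_z=1$. The mirror argument
gives $\mu_z=-1$, a contradiction.

This proves (C1) and, by \eqref{atoms}, also (C2). Condition (C3) holds
because $\rho$ is locally integrable. Condition (C4) holds by \eqref{eff},
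because $\rho$ is a BV density.
\end{proof}

If $\rho$ is also conservative, Lemma~\ref{feller} gives (C5). This proves
necessity.

\subsection*{Sufficiency}
Assume (C1)--(C5). Then $G$ is dense. Indeed, an open interval disjoint from
$G$ would miss $\Xi$ by (C1), so it would be $|\mu|$-null by (C2), and so it
would lie in $G$.

Put $\rho=0$ off $G$ and $\rho=\varrho$ on the unbounded components of $G$.
On each bounded component $I$, use (C3) to put
\begin{equation}\label{choice}
\rho=\frac{|I|^2}{\int_I\varrho}\;\varrho,
\qquad\text{so that}\qquad
\int_I\rho=|I|^2\quad\text{and}\quad\int_I\frac1\rho\ge1 .
\end{equation}
The inequality is Cauchy--Schwarz: $|I|^2\le\int_I\rho\cdot\int_I1/\rho$.
Since $G$ is dense, a whole bounded component lies between any two points of
$G^c$. Therefore, for every interval $U$, bounded or not,
\begin{equation}\label{finite}
\int_U\frac1\rho<\infty\quad\Longrightarrow\quad
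U\setminus G\text{ is finite}.
\end{equation}
We now check the four requirements of the definition.

\emph{$\rho$ is a density.} The components contained in a compact interval
$[x,y]$ have total mass $\sum|I|^2\le(y-x)^2$. At most two other components
meet $[x,y]$, and they contribute a finite amount by (C3). So $\rho$ is
locally integrable. It is positive on the dense open set $G$, it vanishes off
$G$, and $G\subset R$.

\emph{$\rho$ is a BV density.} Let $[x,y]$ lie in an effective interval. By
\eqref{eff} and \eqref{finite}, it is a finite union of intervals whose
interiors lie in $G$. On each of them $1/\varrho$ is integrable, so $\rho$
has bounded variation there by (C4).

\emph{$\rho$ is conservative.} If the first integral in \eqref{ft} were
finite, $1/\rho$ would be integrable on $(L+1,\infty)$. By \eqref{finite}, we
could then increase $L$ so that $(L,\infty)\subset G$. The integral would
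remain finite, contrary to (C5). The second integral is symmetric, and
Lemma~\ref{feller} applies.

\emph{$\mu_\rho=\mu$.} By Lemma~\ref{chain}(b), $\mu_\rho=\mu$ on $G$. So the
set $G'$ where $|\mu_\rho|$ is locally finite contains $G$. By
Proposition~\ref{nec}, $G'\subset R$. Hence, by \eqref{finite}, each point of
$G'$ has a neighbourhood $U$ with
\[
|\mu|(U)\le|\mu_\rho|(U)+\#(U\setminus G)<\infty .
\]
Thus $G'=G$. Now $\mu$ satisfies (C1) and (C2) by assumption, and $\mu_\rho$
satisfies them by Proposition~\ref{nec}. These two conditions determine a
measure off $G$ from its restriction to $G$. Therefore $\mu_\rho=\mu$, and
Theorem~\ref{main} is proved. \qed

\section{The link with the equation}\label{link}

Nothing in this section is used above. It explains the definition of
``related'' by proving Li's other principal result in its semimartingale form
\cite[Theorem~3.6, Corollary~3.8, Lemma~5.2]{Li}. Earlier results of this
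kind are in \cite{CJPS,BE,FL}. We use the classical change of scale and
Tanaka's formula in place of Fukushima's decomposition.

\begin{theorem}\label{semi}
Let $X$ be the distorted Brownian motion of a density $\rho$, with lifetime
$\zeta$. Then $X$ is a semimartingale up to $\zeta$ under every $\PP_x$ if
and only if $\rho$ is a BV density. In that case, for every $x$ in an
effective interval, $X$ solves \eqref{sde} up to $\zeta$ with $\mu=\mu_\rho$.
\end{theorem}

We use the following known description of $X$. Points outside the effective
intervals are traps. Started at a point $x$ of an effective interval $J$, the
process is the diffusion on $J$ with scale function $s(z)=\int_x^z1/\rho$,
speed measure $m|_J$ and no killing inside \cite[Theorem~2.1 and \S3.4]{LY}.
By the It\^o--McKean construction \cite[V.47]{RW}, this means that $Y=s(X)$
is a time change of Brownian motion on $s(J)$, reflected at the endpoints
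that belong to $s(J)$, with clock $dt=\rho(X_t)^2\,d\langle Y\rangle_t$.

For $t<\zeta$, let $\ell^z_t$ be the occupation density of this Brownian
motion at level $s(z)$ and time $\langle Y\rangle_t$. It is continuous in
$z\in J$ with compact support in $J$, and $\ell^x_t>0$ for $t>0$. If $l<r$
are the endpoints of $J$, then
\begin{equation}\label{occ}
Y=M+\tfrac12\ell^l-\tfrac12\ell^r,\qquad
\int_0^tg(X_\theta)\,d\theta=\int_Jg(z)\,\ell^z_t\,\rho(z)\,dz
\quad(g\ge0).
\end{equation}
Here $M$ is a continuous local martingale, and the terms for endpoints
outside $J$ are omitted.

\begin{proof}[Proof of Theorem \ref{semi}]
Let $\rho$ be a BV density. The function $q=s^{-1}$ is locally absolutely
continuous with $q'=\rho\circ q$ a.e. So it is locally a difference of convex
functions, and in the interior of $s(J)$ the measure $q''$ is the image of
$\nu$ under $s$. If $l\in J$, extend $q$ affinely beyond $s(l)$ with its
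one-sided slope $\rho_+(l)=\nu(\{l\})$. If $r\in J$, do the same with slope
$\rho_-(r)=-\nu(\{r\})$. The It\^o--Tanaka formula \cite[VI.1.5]{RY} for
$X=q(Y)$ gives
\[
X_t=x+W_t+\frac12\int_J\ell^z_t\,\nu(dz),\qquad W_t=\int_0^tq'_-(Y)\,dM .
\]
Since $\langle W\rangle_t=\int_0^t\rho(X)^2\,d\langle Y\rangle=t$, the
process $W$ is a Brownian motion up to $\zeta$. The second formula in
\eqref{occ} now gives $L^z_t(X)=\frac12(\rho_+(z)+\rho_-(z))\,\ell^z_t$ for
$z\in J$, and $L^z_t(X)=0$ for $z\notin J$. By Lemma~\ref{chain}(a), the
drift is therefore the absolutely convergent integral
$\int L^z_t(X)\,\mu_\rho(dz)$.

Conversely, let $X$ be a semimartingale up to $\zeta$ under $\PP_x$, where
$x\in J$. Choose a stopping time $T<\zeta$ with $\PP_x(T>0)>0$ such that, up
to $T$, both $X$ and $Y$ have bounded martingale parts and drifts of
uniformly bounded total variation. Let $V$ be the drift of $X$. Let $g_X(z)$
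be the expected right local time of $X$ at level $z$ and time $T$, and define
$g_Y$ likewise. By Tanaka's formula,
\[
\tfrac12g_X(z)=\EE_x(X_T-z)^+-(x-z)^+-\EE_x\int_0^T1_{\{X_t>z\}}\,dV_t .
\]
So $g_X$ is locally of bounded variation on $\R$, and likewise so is $g_Y$.

The downcrossing theorem \cite[VI.1.10]{RY} gives
$g_X(z)=\lim_{\varepsilon\downarrow0}2\varepsilon\,\EE_xD_\varepsilon$, where
$D_\varepsilon$ counts the downcrossings of $[z,z+\varepsilon]$ by $X$ before
$T$. These are also the downcrossings of $[s(z),s(z+\varepsilon)]$ by $Y$.
Since $s'=1/\rho$ a.e.,
\[
g_X(z)=\rho(z)\,g_Y(s(z))\qquad\text{for a.e. }z\in(l,r).
\]
On $(l,r)$ we have $g_Y(s(z))=\EE_x\ell^z_T$, and Fatou's lemma gives
$\liminf_{z\to x}\EE_x\ell^z_T\ge\EE_x\ell^x_T>0$. So near $x$ in $J$, the
density $\rho$ agrees a.e.\ with the function $g_X/(g_Y\circ s)$, which has
bounded variation there. As $J$ and $x\in J$ are arbitrary, $\rho$ is a BV
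density.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} R.~F.~Bass and Z.-Q.~Chen, \emph{One-dimensional stochastic
differential equations with singular and degenerate coefficients},
Sankhy\=a \textbf{67} (2005), 19--45.

\bibitem{BE} S.~Blei and H.-J.~Engelbert, \emph{One-dimensional stochastic
differential equations with generalized and singular drift}, Stochastic
Process. Appl. \textbf{123} (2013), 4337--4372; arXiv:1209.6159.

\bibitem{CJPS} E.~\c{C}inlar, J.~Jacod, P.~Protter and M.~J.~Sharpe,
\emph{Semimartingales and Markov processes}, Z. Wahrsch. Verw. Gebiete
\textbf{54} (1980), 161--219.

\bibitem{Fe} W.~Feller, \emph{The parabolic differential equations and the
associated semi-groups of transformations}, Ann. of Math. \textbf{55} (1952),
468--519.

\bibitem{FL} P.~J.~Fitzsimmons and L.~Li, \emph{Class of smooth functions in
Dirichlet spaces}, arXiv:1611.06778.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet Forms
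and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{HS} J.~M.~Harrison and L.~A.~Shepp, \emph{On skew Brownian motion},
Ann. Probab. \textbf{9} (1981), 309--313.

\bibitem{LG} J.-F.~Le~Gall, \emph{One-dimensional stochastic differential
equations involving the local times of the unknown process}, in Stochastic
Analysis and Applications, Lecture Notes in Math. \textbf{1095}, Springer,
1984, 51--82.

\bibitem{Li} L.~Li, \emph{On general skew Brownian motions},
arXiv:1812.08415 (2018).

\bibitem{LY} L.~Li and J.~Ying, \emph{On symmetric linear diffusions}, Trans.
Amer. Math. Soc. \textbf{371} (2019), 5841--5874; arXiv:1701.02411.

\bibitem{ORT} Y.~Ouknine, F.~Russo and G.~Trutnau, \emph{On countably skewed
Brownian motion with accumulation point}, Electron. J. Probab. \textbf{20}
(2015); arXiv:1308.0441.

\bibitem{Ra} J.~M.~Ramirez, \emph{Multi-skewed Brownian motion and diffusion
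in layered media}, Proc. Amer. Math. Soc. \textbf{139} (2011), 3739--3752.

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian
Motion}, 3rd ed., Springer, 1999.

\bibitem{RW} L.~C.~G.~Rogers and D.~Williams, \emph{Diffusions, Markov
Processes and Martingales, Vol.~2: It\^o Calculus}, Wiley, 1987.

\end{thebibliography}

\end{document}
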